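\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\title[Paths and orbits]{Paths and orbits of super Weyl groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sergeev and Veselov on the orbits and polynomial invariants of the super Weyl groupoid of $\mathfrak{gl}(n,m)$. A point is drawn as a collection of arrows in the complex plane, on which the groupoid acts by reordering the steps of a path. The basic invariants record the boundary of this collection, and they separate the orbits because of a cancellation in a closed walk. As a supplement, we show that the full algebra of invariants also separates the orbits for positive special values of the parameter, as Sergeev and Veselov conjectured.
\end{abstract}

\maketitle

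\tableofcontents

\section{Introduction}

The polynomial invariants of a finite linear group form a finitely generated algebra and distinguish its orbits. For a finite groupoid, whose elements act by partially defined maps, both properties can fail, and an orbit can even be infinite.

Sergeev and Veselov \cite{SV} investigated these phenomena for the super Weyl groupoid $\mathcal W_{n,m}$ of the Lie superalgebra $\mathfrak{gl}(n,m)$, introduced in \cite{SV2}. It has an affine action $\Phi_\kappa$ on $V=\mathbb C^{n+m}$, depending on a complex number $\kappa\neq0$, which comes from the deformed Calogero--Moser systems \cite{SV1}. The parameter $\kappa$ is called {\it special} (positive or negative, according to the sign) if
\begin{equation}\label{special}
\kappa=\pm\frac rs\quad\text{for some integers } 1\le r\le m,\ 1\le s\le n.
\end{equation}
Write $P[V]$ for the algebra of polynomials on $V$ and $P[V]^{\Phi_\kappa}$ for the subalgebra of invariants. The main theorem of \cite{SV} is the following.

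\begin{thm}\label{main}
The action $\Phi_\kappa$ has an infinite orbit exactly when $\kappa$ is negative special. For all other $\kappa$ the algebra $P[V]^{\Phi_\kappa}$ is finitely generated. For non-special $\kappa$ it separates the orbits.
\end{thm}

The separating invariants can be taken from the subalgebra $\Lambda_{n,m,\kappa}$ generated by the polynomials (\ref{q}) below. This is the second result of \cite{SV}.

\begin{thm}\label{second}
The orbits are separated by $\Lambda_{n,m,\kappa}$ precisely for non-special $\kappa$.
\end{thm}

The proof of separation in \cite{SV} encodes a point by a pair of polynomials and defines minimal pairs. It then uses the finiteness of the orbits to find a minimal pair in each orbit, and an identity between rational functions to show that the invariants determine this pair. The finiteness statements are derived there from the affine B\'ezout theorem and the Artin--Tate theorem.

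Our proof starts from the observation that the action of the groupoid is the exchange of two consecutive steps of a path (Section 2). An infinite orbit is then just a closed path. Separation follows by one direct induction (Section 4), which needs neither minimal pairs nor the finiteness of the orbits. In Section 3 we keep the idea of \cite{SV1,SV} of looking at the highest terms of the invariants, but obtain both finiteness statements from a single lemma. Sections 2--4 contain the whole proof of Theorem \ref{main}, and quote only Hilbert's basis theorem and Nullstellensatz.

The closest picture that we know is due to Musson \cite{Mus}, who described one infinite orbit for $\kappa=-m/n$ by Young diagrams and their boundary words.

Section 5 is a supplement. It completes the proof of Theorem \ref{second} and proves the conjecture from \cite{SV} that $P[V]^{\Phi_\kappa}$ separates the orbits for positive special $\kappa$ too.

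\section{Super Weyl groupoid and diagrams}

We recall the action $\Phi_\kappa$ from \cite{SV}. Let $u_1,\dots,u_n,v_1,\dots,v_m$ be the coordinates on $V$. The small Weyl group $W_0=S_n\times S_m$ permutes the $u_i$ and the $v_j$ separately. The isotropic root $\varepsilon_i-\delta_j$ gives the shift $(u_i,v_j)\mapsto(u_i+1,v_j-1)$, defined only on the hyperplane $u_i-\kappa v_j=-\frac12(1+\kappa)$, and the opposite root gives the inverse map. In the coordinates
$$
x_i=u_i+\tfrac12+\kappa,\qquad y_j=\kappa v_j+\tfrac\kappa2
$$
this shift is
\begin{equation}\label{shift}
(x_i,y_j)\mapsto(x_i+1,\,y_j-\kappa)\quad\text{on the hyperplane } x_i=y_j.
\end{equation}
The {\it orbits} are the classes of the equivalence relation $\sim$ generated by $W_0$ and the shifts. The {\it invariants} are the polynomials constant on every orbit.

Define the {\it diagram} $\Gamma$ of a point $(x,y)$ as the multiset of $n$ red and $m$ blue arrows in $\mathbb C$:
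$$
x_i-\kappa\xrightarrow{\ R\ }x_i,\qquad\qquad y_j\xrightarrow{\ B\ }y_j+1.
$$
A red arrow adds $\kappa$ and a blue arrow adds $1$, so an arrow is determined by its colour and either of its ends. Diagrams are the same as $W_0$-orbits, so we may regard $\sim$ as a relation on diagrams and the invariants as functions of diagrams.

The shift (\ref{shift}) applies when a red arrow ends at a point $c$ where a blue one starts. It makes the replacement
\begin{equation}\label{swap}
\bigl(c-\kappa\xrightarrow{\ R\ }c\xrightarrow{\ B\ }c+1\bigr)\ \longmapsto\
\bigl(c-\kappa\xrightarrow{\ B\ }c-\kappa+1\xrightarrow{\ R\ }c+1\bigr).
\end{equation}
Call a sequence of distinct members of $\Gamma$ a {\it path} if each starts where the previous one ends. Since adjacent transpositions generate all permutations, (\ref{swap}) gives

\begin{lemma}\label{reorder}
If a path in $\Gamma$ is replaced by the path with the same endpoints and the same colours in any other order, then the new diagram is equivalent to $\Gamma$.
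\end{lemma}

The {\it boundary} of $\Gamma$ is the function $\partial\Gamma$ whose value at $c\in\mathbb C$ is the number of arrows ending at $c$ minus the number starting at $c$. Its moments
\begin{equation}\label{q}
\begin{split}
q_l&=\sum_c\partial\Gamma(c)\,c^{l+1}\\
&=\sum_{i=1}^n\bigl[x_i^{l+1}-(x_i-\kappa)^{l+1}\bigr]+\sum_{j=1}^m\bigl[(y_j+1)^{l+1}-y_j^{l+1}\bigr],\qquad l\ge1,
\end{split}
\end{equation}
are the generators of $\Lambda_{n,m,\kappa}$ used in \cite{SV}. (The boundary itself is the divisor of the rational function $\varphi$ considered there.)

\begin{lemma}\label{boundary}
The polynomials $q_l$ are invariants. They all take the same values on two diagrams if and only if these have the same boundary.
\end{lemma}

\begin{proof}
The replacement (\ref{swap}) preserves the boundary, hence also the $q_l$. For $l=-1$ and $l=0$ formula (\ref{q}) gives the constants $0$ and $n\kappa+m$. So the $q_l$ determine $\sum_c\partial\Gamma(c)h(c)$ for every polynomial $h$, and by interpolation they determine $\partial\Gamma$.
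\end{proof}

\section{Orbits and invariants}

\begin{thm}\label{infinite}
For negative special $\kappa$ there is an infinite orbit.
\end{thm}

\begin{proof}
Let $\kappa=-r/s$ as in (\ref{special}). For $a\in\mathbb C$ consider the closed path which goes from $a$ to $a-r$ by $s$ red arrows and returns by $r$ blue arrows. Complete it to a diagram $\Gamma(a)$ by $n-s$ red and $m-r$ blue arrows not depending on $a$. If we take the blue steps first, the path goes from $a$ to $a+r$ by blue arrows and returns by red ones. These are the arrows of the closed path in $\Gamma(a+r)$, so by Lemma \ref{reorder}
$$
\Gamma(a)\sim\Gamma(a+r)\sim\Gamma(a+2r)\sim\cdots.
$$
These diagrams are distinct, since $\sum x_i=sa+\mathrm{const}$ on $\Gamma(a)$.
\end{proof}

For the other values of $\kappa$ we use the following lemma. The first step of its proof is a version of a lemma from \cite{SV1,SV}, and the second is a classical argument of Hilbert.

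\begin{lemma}\label{module}
If $\kappa$ is not negative special, then for some $d$ the monomials of degree less than $d$ generate $P[V]$ as a module over $A=\mathbb C[q_1,\dots,q_d]$.
\end{lemma}

\begin{proof}
The highest homogeneous part of $q_l$ is $(l+1)p_l$, where
$$
p_l=\kappa\sum_i x_i^l+\sum_j y_j^l .
$$
At a common zero of all the $p_l$ we have $\kappa\sum h(x_i)+\sum h(y_j)=0$ for every polynomial $h$ with $h(0)=0$. Suppose that some $c\ne0$ occurs $s$ times among the $x_i$ and $r$ times among the $y_j$, with $r+s>0$. Choose $h$ equal to $1$ at $c$, and vanishing at $0$ and at the coordinates different from $c$. We get $s\kappa+r=0$, so $r,s\ge1$ and $\kappa$ is negative special. Hence the origin is the only common zero.

By the Nullstellensatz the ideal $(p_1,p_2,\dots)$ contains all monomials of some degree $d$. By homogeneity, every monomial $f$ of degree at least $d$ can then be written as $\sum_{l\le d}g_lp_l$ with $g_l$ homogeneous of degree $\deg f-l$. The polynomials $g_l$ and $f-\sum_{l\le d} g_lq_l/(l+1)$ have smaller degree than $f$, and the lemma follows by induction on the degree.
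\end{proof}

\begin{thm}\label{finite}
If $\kappa$ is not negative special, then every orbit is finite and $P[V]^{\Phi_\kappa}$ is finitely generated.
\end{thm}

\begin{proof}
Let $N$ be the number of monomials of degree less than $d$. On a set where $q_1,\dots,q_d$ are constant, every polynomial is a linear combination of these monomials, by Lemma \ref{module}. Since polynomials take arbitrary values at finitely many points, such a set has at most $N$ elements. This applies to every orbit.

For the second claim we argue as in Noether's theorem for finite groups. The ring $A$ is Noetherian, so the $A$-submodule $P[V]^{\Phi_\kappa}$ of the finitely generated $A$-module $P[V]$ is finitely generated. Its module generators, together with $q_1,\dots,q_d$, generate it as an algebra.
\end{proof}

\section{Separation of the orbits}

By Lemma \ref{boundary}, the next theorem says that $\Lambda_{n,m,\kappa}$, and therefore $P[V]^{\Phi_\kappa}$, separates the orbits for non-special $\kappa$. As in \cite{SV}, the induction removes a coordinate which two points have in common. We find this coordinate by following a closed walk.

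\begin{thm}\label{separation}
If $\kappa$ is not special, then any two diagrams $\Gamma,\Gamma'$ with the same boundary are equivalent.
\end{thm}

\begin{proof}
We use induction on $n+m$, allowing $n$ or $m$ to be zero. Note that $\kappa$ stays non-special when $n$ or $m$ decreases. The case $n+m=0$ is trivial. Otherwise it is enough to replace $\Gamma$ and $\Gamma'$ by equivalent diagrams with a common arrow: we can then set this arrow aside and apply the induction hypothesis to the rest.

Take the arrows of $\Gamma$ together with the reversed arrows of $\Gamma'$. Since $\partial\Gamma=\partial\Gamma'$, as many of them enter each point as leave it. So, starting along any arrow and continuing along unused ones, we obtain a closed walk. Call two of its steps {\it opposite} if they have the same colour and come from different diagrams.

The walk has a pair of opposite steps. Otherwise its $s\le n$ red steps all come from one diagram, and so do its $r\le m$ blue steps. As the walk is closed, $s\kappa=\pm r$ with $r+s>0$, and $\kappa$ is special.

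Choose two opposite steps with the fewest steps between them. An intermediate step of their colour would be opposite to one of the two, so all the intermediate steps have the other colour. No two of these are opposite, so they all come from one diagram. One of the two chosen steps comes from this diagram too, and forms with them a path in it (traversed backwards in the case of $\Gamma'$). By Lemma \ref{reorder} we can move this step across the intermediate ones. For example, marking the steps from $\Gamma'$ by bars,
$$
R\,B\cdots B\,\bar R\ \longmapsto\ B\cdots B\,R\,\bar R,
\qquad
R\,\bar B\cdots\bar B\,\bar R\ \longmapsto\ R\,\bar R\,\bar B\cdots\bar B .
$$
The two opposite steps are now consecutive. They are therefore arrows of the two diagrams with the same colour and with a common head or a common tail. This is the required common arrow.
\end{proof}

Theorems \ref{infinite}, \ref{finite} and \ref{separation} together prove Theorem \ref{main}.

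\section{Special values of parameter}

The examples of non-separation from \cite{SV} are easy to see on diagrams. They give the remaining half of Theorem \ref{second}.

\begin{thm}
For special $\kappa$ there are two different orbits on which all elements of $\Lambda_{n,m,\kappa}$ agree.
\end{thm}

\begin{proof}
By (\ref{shift}), the sum $\sum x_i$ is constant modulo $\mathbb Z$ on each orbit. So it is enough to find diagrams depending on $a\in\mathbb C$ whose boundary does not depend on $a$ and for which $\sum x_i=sa+\mathrm{const}$.

For $\kappa=-r/s$ take the diagrams $\Gamma(a)$ from the proof of Theorem \ref{infinite}; a closed path has zero boundary. For $\kappa=r/s$ take $s$ red arrows leading from $a$ to $a+r$ and $r$ blue arrows leading from $a+r$ to $a+2r$, completed by fixed arrows, and compare this diagram with the one in which the blue path runs from $a$ to $a+r$ and the red path from $a+r$ to $a+2r$. These two are equivalent by Lemma \ref{reorder}, so the two paths must be placed independently, and we argue directly instead. Let $\Gamma(a,b)$ consist of the red path from $a$ to $a+r$, the blue path from $b$ to $b+r$, and fixed arrows. Then $\Gamma(a,b)$ and $\Gamma(b,a)$ have the same boundary, while their sums $\sum x_i$ differ by $s(a-b)$. They lie in different orbits whenever $s(a-b)\notin\mathbb Z$.
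\end{proof}

For positive special $\kappa$ the full algebra of invariants does better. The next theorem can be deduced from Lemma \ref{module} and Koll\'ar's result on quotients of a scheme finite over a Noetherian base \cite[Lemma 17]{Kollar}. We give a direct proof, adapting his idea of splitting a neighbourhood of a fibre into components. In place of completion we use the Artin--Rees lemma \cite[Corollary 10.10]{AM} in the following form:

\smallskip
{\it If $\mathfrak m$ is an ideal of a Noetherian ring $A$ and $M'\subset M$ are finitely generated $A$-modules, then $\mathfrak m^kM\cap M'\subset\mathfrak mM'$ for some $k\ge1$.}

\begin{thm}\label{positive}
The algebra $P[V]^{\Phi_\kappa}$ separates the orbits for every $\kappa$ which is not negative special.
\end{thm}

\begin{proof}
Let $A$ be as in Lemma \ref{module}, let $\mathcal O$ be an orbit, and let $\mathfrak m\subset A$ be the ideal of elements vanishing on $\mathcal O$. Its zero set $F\subset V$ is a union of orbits, and is finite by the proof of Theorem \ref{finite}. Elements of $\mathfrak m$ separate $\mathcal O$ from the orbits outside $F$. Choose a polynomial $f$ equal to $1$ on $\mathcal O$ and to $0$ on $F\setminus\mathcal O$. It remains to find an invariant which agrees with $f$ on $F$.

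Let $g$ run over the elements of $W_0$ and the shifts (\ref{shift}), and let $D_g$ be the domain of $g$. The map
$$
\delta\colon P[V]\to M=\bigoplus_g P[D_g],\qquad \delta h=\bigl(h|_{D_g}-h\circ g\bigr)_g,
$$
is $A$-linear and has kernel $P[V]^{\Phi_\kappa}$. The $A$-module $M$ is finitely generated by Lemma \ref{module}. So for some $k\geq 1$
\begin{equation}\label{AR}
\mathfrak m^kM\cap\delta P[V]\subset\mathfrak m\,\delta P[V]=\delta(\mathfrak mP[V]).
\end{equation}

By the Nullstellensatz, $f^t(1-f)^t\in\mathfrak m^kP[V]$ for some $t\geq 1$. Put $e=1-(1-f^t)^t$. Then $e=f$ on $F$, and $e$ is idempotent modulo $\mathfrak m^kP[V]$, because $f^t$ divides $e$ and $(1-f)^t$ divides $1-e$. Hence $e|_{D_g}$ and $e\circ g$ are idempotent modulo $\mathfrak m^kP[D_g]$, and so their difference equals its own cube modulo this ideal. The difference is also nilpotent modulo this ideal, since it vanishes on $D_g\cap F$. It therefore lies in the ideal, that is, $\delta e\in\mathfrak m^kM$.

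Now (\ref{AR}) gives $h\in\mathfrak mP[V]$ with $\delta e=\delta h$. The polynomial $e-h$ is an invariant and agrees with $f$ on $F$.
\end{proof}

\section{Concluding remarks}

The diagrams explain where the special values (\ref{special}) come from. The parameter is negative special when some diagram contains a closed path. It is positive special when a red path and a blue path, each with at least one arrow, can have the same endpoints.

Our argument bounds the size of an orbit only by the unspecified number $N$. B\'ezout's theorem, as used in \cite{SV}, gives the explicit bound $(n+m)!$.

The proofs of Theorems \ref{finite} and \ref{positive} work for any affine action of a finite groupoid for which $P[V]$ is a finite module over a finitely generated algebra of invariants. Sergeev and Veselov conjectured that finiteness of the orbits alone implies finite generation and separation. We do not address this more general conjecture.

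\end{document}
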